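\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newtheorem{corabc}[thmabc]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\Eta}{\mathsf{H}}
\newcommand{\Zeta}{\mathsf{Z}}
\newcommand{\DVR}{\textsf{\textup{DVR}}}
\newcommand{\card}[1]{\lvert#1\rvert}
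\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\diag}{diag}

\title{Average sizes of kernels of matrices with support constraints:
  uniformity by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  We give a short, elementary proof of the Uniformity Theorem of Rossmann and
  Voll for ask zeta functions of graphs and hypergraphs. A diagonal change of
  coordinates reduces the case of a graph to the classical description of the
  minors of an incidence matrix. The proof produces an explicit formula, which
  for antisymmetric matrices is given by minimum spanning trees. We deduce that
  the class numbers of all graphical groups over finite quotients of compact
  discrete valuation rings are polynomials in $q-1$ with non-negative
  coefficients. We also give a direct proof of the Cograph Modelling Theorem.
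\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article contains a new proof of the Uniformity Theorem of Rossmann and
Voll~\cite[Theorem~A]{cico}. That theorem concerns spaces of general,
antisymmetric, or symmetric matrices in which prescribed entries vanish. It says
that the average sizes of their kernels over the finite quotients of a compact
discrete valuation ring (\DVR) are encoded by one rational function, and that
the ring enters only through the size of its residue field.

Our proof rests on a single change of coordinates. Apart from the Smith normal
form, the only result that it quotes is the rationality of generating functions
of lattice points in cones. We first recall the setting, then state the results
and compare the argument with its predecessors.

\subsection{Ask zeta functions of graphs and hypergraphs}

\paragraph{Average sizes of kernels.}
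Let $\fO$ be a compact \DVR{} of any characteristic, with uniformiser $\pi$ and
residue field of size $q$. Write $\fO_k=\fO/\pi^k\fO$ for $k\ge0$. For a
submodule $M\subset\Mat_{n\times m}(\ZZ)$, let
$M_k\subset\Mat_{n\times m}(\fO_k)$ be the $\fO_k$-span of its image. Matrices
act on row vectors from the right. The \textbf{ask zeta function}~\cite{ask} of
$M$ over $\fO$ is
\[
  \Zeta_{M,\fO}(T)=\sum_{k=0}^\infty\ask(M_k)\,T^k,
  \qquad\text{where}\qquad
  \ask(M_k)=\frac1{\card{M_k}}\sum_{a\in M_k}\card{\Ker(a)}.
\]
(In \cite{cico}, the average is taken over $M\otimes\fO_k$. This gives the same
number, since all fibres of $M\otimes\fO_k\to M_k$ have the same size.)

\paragraph{Support constraints.}
Let $e_{ij}$ denote the matrix units. A \textbf{hypergraph} $\Eta$ on
$[n]=\{1,\dotsc,n\}$ is a list of subsets $I_1,\dotsc,I_m\subset[n]$, its
hyperedges, which may be empty or repeated. Let
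$M(\Eta)\subset\Mat_{n\times m}(\ZZ)$ be spanned by the $e_{ij}$ with
$i\in I_j$.

A \textbf{graph} $\Gamma$ on $[n]$ may have loops but no parallel edges; it is
\textbf{simple} if it has no loops. Let
$M^\pm(\Gamma)\subset\Mat_{n\times n}(\ZZ)$ be spanned by the matrices
$e_{ij}\pm e_{ji}$ for adjacent vertices $i<j$, together with $e_{ii}$ for each
loop $i$.

\paragraph{Rank counts and class numbers.}
Belkale and Brosnan~\cite{BB03} showed that counting the invertible matrices in
the spaces $M^+(\Gamma)\otimes\FF_q$ is, in a precise sense, as hard as counting
points on arbitrary schemes of finite type over $\ZZ$. This is what makes the
good behaviour of averages surprising. The modules $M^-(\Gamma)$ arise in group
theory: if $\Gamma$ is simple with $m$ edges, then the graphical group
$\GG_\Gamma(\fO_k)$ has $q^{mk}\ask(M^-(\Gamma)_k)$ conjugacy classes
\cite[Proposition~3.9]{cico}.

\subsection{Results I: strong uniformity}

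The following is the theorem that we reprove.

\begin{thmabc}[{Strong uniformity; Rossmann and Voll \cite[Theorem~A]{cico}}]
  \label{thm:uniformity}
  Let $\Eta$ be a hypergraph and $\Gamma$ a graph. There are rational functions
  $W_\Eta,W^-_\Gamma,W^+_\Gamma\in\QQ(X,T)$ such that the following hold for
  every compact \DVR{} $\fO$ with residue field of size $q$.
  \begin{enumerate}
  \item\label{part:hyp} $\Zeta_{M(\Eta),\fO}(T)=W_\Eta(q,T)$.
  \item\label{part:minus} $\Zeta_{M^-(\Gamma),\fO}(T)=W^-_\Gamma(q,T)$.
  \item\label{part:plus} $\Zeta_{M^+(\Gamma),\fO}(T)=W^+_\Gamma(q,T)$, provided
    that $q$ is odd.
  \end{enumerate}
\end{thmabc}

Part~\ref{part:minus} is stated for simple graphs in \cite{cico}, and with loops
allowed in \cite[\S1.3]{joins}.

\paragraph{An explicit formula.}
Our proof identifies the functions $W^\pm_\Gamma$. Let
\[
  \Lambda=\bigl\{(\alpha,k)\in\NN_0^n\times\NN_0:
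  \alpha_i\le k\text{ for all }i\bigr\}.
\]
For $(\alpha,k)\in\Lambda$, write $\card\alpha=\sum_i\alpha_i$ and
$s(\alpha,k)=\#\{i:\alpha_i<k\}$. Let $b_1,\dotsc,b_n$ be the standard basis
vectors. Having fixed a sign, we attach to $\Gamma$ the following list of
weighted vectors in $\ZZ^n$.
\begin{equation}
  \label{eq:list}
  \begin{array}{l|c|c}
    \text{one entry for each} & \text{vector} & \text{weight}\\ \hline
    \text{edge }\{i,j\}\text{ with }i<j & b_j\pm b_i & \alpha_i+\alpha_j\\
    \text{loop }i & b_i & 2\alpha_i\\
    \text{vertex }i & b_i & \alpha_i+k
  \end{array}
\end{equation}
A \textbf{basis} is a choice of $n$ entries whose vectors are linearly
independent over $\QQ$; for instance, the vertices form a basis. The weight of a
basis is the sum of the weights of its entries. Let $\tau^\pm_\Gamma(\alpha,k)$
be the least weight of a basis.

\begin{thmabc}[Ask zeta functions of graphs and minimal bases]
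  \label{thm:formula}
  For every graph $\Gamma$,
  \[
    W^\pm_\Gamma(X,T)=\sum_{(\alpha,k)\in\Lambda}
    (1-X^{-1})^{s(\alpha,k)}\,X^{\tau^\pm_\Gamma(\alpha,k)-2\card\alpha}\,T^k.
  \]
\end{thmabc}

For simple $\Gamma$, the number $\tau^-_\Gamma(\alpha,k)$ has a familiar
meaning. Join a new vertex $0$ to all vertices of $\Gamma$, put $\alpha_0=k$,
and give each edge $\{i,j\}$ the weight $\alpha_i+\alpha_j$. The vectors in
\eqref{eq:list} form a reduced incidence matrix of this graph, so
$\tau^-_\Gamma(\alpha,k)$ is the weight of a minimum spanning tree.

\paragraph{Earlier proofs.}
We know of two proofs of Theorem~\ref{thm:uniformity}, both due to Rossmann and
Voll. Each writes the zeta function as a $p$-adic integral and reduces it to an
integral defined by monomials. The first \cite[\S\S2--4, 6]{cico} does so using
modules over toric rings, in an induction that refines fans and performs surgery
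on weighted signed multigraphs. The second~\cite{joins} is the closest to ours.
It studies the ideals of minors of the matrix with rows $X_ib_j\pm X_jb_i$. The
non-zero minors are shown to be monomials, up to signs and powers of $2$, and
are described by certain partial functions on the vertex set, called animations.

The coefficient of $T$ in $W^-_\Gamma$ was determined for simple graphs by
Rossmann~\cite{csp}, who observed in \cite[\S3]{csp} that his calculation
generalises the formula for the rank of an incidence matrix.

\paragraph{Ingredients of the proof of Theorem~\ref{thm:uniformity}.}
We retain two ideas from this work: kernels can be traded for
orbits~\cite{ask}, and monomial minors lead to counting lattice
points~\cite{joins}. Our point is that no combinatorial analysis of the minors
is needed, because
\begin{equation}
  \label{eq:rescale}
  (x_ib_j\pm x_jb_i)\,\diag(x_1,\dotsc,x_n)=x_ix_j\,(b_j\pm b_i).
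\end{equation}
After this rescaling, $x$ survives only as a scalar in front of each row. What
remains is a constant incidence matrix, whose non-zero minors are units.
Moreover, we compute the size of an orbit from the index of a single lattice.
Hence only maximal minors occur, and finite sums take the place of integrals.
Diagonal rescaling itself is an old device, known as switching in the theory of
gain graphs~\cite{Zas89}.

\subsection{Results II: non-negativity and cographs}

\begin{corabc}[Non-negativity]
  \label{cor:nonneg}
  Let $\Gamma$ be a simple graph with $m$ edges and let $k\ge0$. Then the
  coefficient of $T^k$ in $W^-_\Gamma(X,X^mT)$ is a polynomial in $X-1$ with
  non-negative integer coefficients.
\end{corabc}

The value of this polynomial at $q$ is the class number of $\GG_\Gamma(\fO_k)$.
Corollary~\ref{cor:nonneg} was proved for cographs in \cite[Theorem~E]{cico} and
for $k=1$ in \cite[Corollaries~B--C]{csp}. The general case answers a question
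from \cite[\S1.9]{cico}.

The \textbf{join} $\Gamma_1\vee\Gamma_2$ of two graphs is their disjoint union
with all edges between $\Gamma_1$ and $\Gamma_2$ added. A \textbf{cograph} is a
simple graph built from single vertices by disjoint unions and joins. Working
with orbits also gives a short proof of another main result of \cite{cico}.

\begin{thmabc}[{Cograph Modelling Theorem; Rossmann and Voll
    \cite[Theorem~D]{cico}}]
  \label{thm:cograph}
  For every cograph $\Gamma$, there is an explicit hypergraph $\Eta$ on the same
  vertices with $W^-_\Gamma=W_\Eta$.
\end{thmabc}

The proof in \cite[\S7]{cico} is toric, and the one in \cite[\S11.6]{joins} goes
through a formula for $W^-_{\Gamma_1\vee\Gamma_2}$. We compare the two modules
of matrices one orbit at a time.

\subsection{An example}

\begin{ex}
  \label{ex:triangle}
  Let $\Gamma$ be a triangle and $k=1$. Up to permutation, there are four
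  choices of $\alpha$.
  \[
    \begin{array}{c|cccc}
      \alpha & (0,0,0) & (0,0,1) & (0,1,1) & (1,1,1)\\ \hline
      \tau^-_\Gamma(\alpha,1) & 1 & 2 & 3 & 6\\
      \tau^+_\Gamma(\alpha,1) & 0 & 2 & 3 & 6
    \end{array}
  \]
  The first column reflects the fact that the three edges form a basis only for
  the positive sign. By Theorem~\ref{thm:formula}, the coefficients of $T$ in
  $W^-_\Gamma$ and $W^+_\Gamma$ are $X+1-X^{-2}$ and
  $5-6X^{-1}+3X^{-2}-X^{-3}$, respectively. Both agree with
  \cite[Table~1]{cico}.
\end{ex}

\subsection{Outline}

In \S\ref{s:orbits}, we reduce Theorem~\ref{thm:uniformity} to a statement about
sizes of orbits and settle the case of hypergraphs. In \S\ref{s:graphs}, we
compute these sizes for graphs, which completes the proofs of
Theorems~\ref{thm:uniformity}--\ref{thm:formula}. The remaining results are
proved in \S\ref{s:consequences}, which is not needed for those two theorems.

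\subsection{Notation}

We write $\NN_0=\{0,1,2,\dotsc\}$ and allow equality in ``$\subset$''. The
valuation on $\fO$ is denoted by $\nu$, with $\nu(\pi)=1$. Linear forms are
homogeneous and have integer coefficients. The \textbf{orbit} of $x\in\fO_k^n$
is the module $xM_k=\{xa:a\in M_k\}$. We say that $x$ has \textbf{type}
$\alpha\in\{0,\dotsc,k\}^n$ if $x_i\fO_k=\pi^{\alpha_i}\fO_k$ for all $i$. Such
an $x$ has a lift to $\fO^n$ whose $i$th coordinate has valuation exactly
$\alpha_i$ for each $i$.

\section{Orbits and lattice points}
\label{s:orbits}

In this section, we show that uniformity follows once the size of an orbit is a
power of $q$ whose exponent is a maximum of linear forms in the type and $k$.
Throughout, $M$ is a submodule of $\Mat_{n\times m}(\ZZ)$.

\subsection{Two standard facts}

\begin{lemma}[{Cf.\ \cite[\S2]{ask}}]
  \label{lem:orbits}
  $\ask(M_k)=\sum_{x\in\fO_k^n}\card{xM_k}^{-1}$.
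\end{lemma}
\begin{proof}
  For fixed $x$, the map $a\mapsto xa$ is a homomorphism from $M_k$ onto $xM_k$.
  Hence the proportion of $a\in M_k$ with $xa=0$ is $\card{xM_k}^{-1}$. Now sum
  over $x$.
\end{proof}

\begin{thm}[{Cf.\ \cite[\S4.5]{Sta12}}]
  \label{thm:cones}
  Let $S\subset\NN_0^d$ be defined by finitely many conditions $\lambda(z)\ge0$
  or $\lambda(z)>0$, where the $\lambda$ are linear forms. Let
  $\bar S\subset\NN_0^d$ be defined by the same conditions with $>$ replaced by
  $\ge$. Then there are non-zero $g_1,\dotsc,g_t\in\bar S$ such that
  $\prod_{i=1}^t(1-Y^{g_i})\cdot\sum_{z\in S}Y^z$ is a polynomial in
  $Y=(Y_1,\dotsc,Y_d)$.
\end{thm}

We recall the reason. By Gordan's lemma, the monoid $\bar S$ has finitely many
non-zero generators $g_i$. As $S+\bar S\subset S$, the monomials $Y^z$ with
$z\in S$ span an ideal of the Noetherian ring $\QQ[Y^{g_1},\dotsc,Y^{g_t}]$. The
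assertion is the Hilbert--Serre theorem for this multigraded ideal.

\subsection{A criterion for uniformity}

\begin{prop}
  \label{prop:criterion}
  Let $\rho\colon\Lambda\to\ZZ$ be the maximum of finitely many linear forms.
  Define
  \begin{equation}
    \label{eq:W}
    W_\rho(X,T)=\sum_{(\alpha,k)\in\Lambda}
    (1-X^{-1})^{s(\alpha,k)}\,X^{nk-\card\alpha-\rho(\alpha,k)}\,T^k
    \in\ZZ[X^{\pm1}][\![T]\!].
  \end{equation}
  \begin{enumerate}
  \item\label{crit:rational} $W_\rho$ is an element of $\ZZ[X^{\pm1},T]$ divided
    by a product of factors $1-X^aT^b$ with $a\in\ZZ$ and $b\ge1$.
  \item\label{crit:value} Suppose that $\card{xM_k}=q^{\rho(\alpha,k)}$ for all
    $(\alpha,k)\in\Lambda$ and all $x\in\fO_k^n$ of type $\alpha$. Then
    $\Zeta_{M,\fO}(T)=W_\rho(q,T)$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \ref{crit:rational}
  Write $\rho=\max(\lambda_1,\dotsc,\lambda_r)$. Partition $\Lambda$ according
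  to the set $J=\{i:\alpha_i<k\}$ and the least $j$ with
  $\rho(\alpha,k)=\lambda_j(\alpha,k)$. Each of the finitely many parts $S$ is
  as in Theorem~\ref{thm:cones}, with $\bar S\subset\Lambda$. On $S$, the
  summand of \eqref{eq:W} is $(1-X^{-1})^{\card J}X^{\ell(\alpha,k)}T^k$ for a
  fixed linear form $\ell$. Now substitute $X^{\ell(\alpha,k)}T^k$ for
  $Y^{(\alpha,k)}$ in Theorem~\ref{thm:cones}. This is legitimate because
  $\Lambda$ has finitely many elements for each $k$. Its non-zero elements have
  $k\ge1$, so the denominator has the stated form.

  \ref{crit:value}
  The ideal $\pi^a\fO_k$ has $(1-q^{-1})q^{k-a}$ generators if $a<k$, and one
  generator if $a=k$. Hence exactly
  $(1-q^{-1})^{s(\alpha,k)}q^{nk-\card\alpha}$ vectors in $\fO_k^n$ have type
  $\alpha$. Apply Lemma~\ref{lem:orbits}.
\end{proof}

\subsection{Hypergraphs}

\begin{proof}[Proof of Theorem~\ref{thm:uniformity}\ref{part:hyp}]
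  The orbit $xM(\Eta)_k$ is the direct product of the ideals
  $\langle x_i:i\in I_j\rangle$ of $\fO_k$, for $j=1,\dotsc,m$. If $x$ has type
  $\alpha$, then its size is $q^{\rho(\alpha,k)}$ with
  \begin{equation}
    \label{eq:rho_hyp}
    \rho(\alpha,k)=\sum_{j=1}^m
    \max\bigl(\{0\}\cup\{k-\alpha_i:i\in I_j\}\bigr).
  \end{equation}
  A sum of maxima of linear forms is again a maximum of linear forms, so
  Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Uniformity for graphs}
\label{s:graphs}

In this section, we verify the hypothesis of Proposition~\ref{prop:criterion}
for the modules $M^\pm(\Gamma)$. Throughout, $\Gamma$ is a graph on $[n]$.

\subsection{Determinants of incidence matrices}

The next lemma is classical; see \cite[\S19.3]{Sch86} and \cite[\S8]{Zas82}. We
include its proof.

\begin{lemma}
  \label{lem:det}
  Let $A$ be a square integer matrix.
  \begin{enumerate}
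  \item\label{det:plus} If the absolute values of the entries of each row sum to
    at most $2$, then $\det A$ is zero or $\pm2^t$ for some $t\ge0$.
  \item\label{det:minus} If each row has the form $0$, $\pm b_i$, or $b_i-b_j$,
    then $\det A\in\{0,\pm1\}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the size of $A$, the empty matrix having determinant $1$.
  If the first row has two non-zero entries, in columns $i$ and $j$, then both
  are $\pm1$. Clear the one in column $j$ by adding column $i$ to column $j$ or
  subtracting it; in case~\ref{det:minus}, we add.

  The first row now vanishes outside a single column $i$. Its entry $c$ in that
  column satisfies $\card c\le2$, and $\card c\le1$ in case~\ref{det:minus}.
  Thus $\det A=\pm c\det A'$, where $A'$ is obtained by deleting the first row
  and column $i$. Each row of $A'$ comes from a row of $A$ by discarding the
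  $i$th entry, possibly after adding it to or subtracting it from the $j$th
  entry as above. So $A'$ satisfies the same hypothesis as $A$.
\end{proof}

\subsection{Rescaling}

\begin{prop}
  \label{prop:orbit}
  Let $M=M^\pm(\Gamma)$, and assume that $q$ is odd if the sign is $+$. If
  $x\in\fO_k^n$ has type $\alpha$, then
  \[
    \card{xM_k}=q^{\,nk+\card\alpha-\tau^\pm_\Gamma(\alpha,k)}.
  \]
\end{prop}
\begin{proof}
  Lift $x$ to $\fO^n$ so that $\nu(x_i)=\alpha_i$ for all $i$. The preimage
  $L\subset\fO^n$ of $xM_k$ is spanned by the vectors
  \[
    x_ib_j\pm x_jb_i\ \ \text{(edges)},\qquad
    x_ib_i\ \ \text{(loops)},\qquad
    \pi^kb_i\ \ \text{(vertices)}.
  \]
  Let $D=\diag(x_1,\dotsc,x_n)$. By \eqref{eq:rescale}, the module $LD$ is
  spanned by
  \[
    x_ix_j\,(b_j\pm b_i),\qquad x_i^2\,b_i,\qquad \pi^kx_i\,b_i.
  \]
  These are the vectors in \eqref{eq:list}, each multiplied by a scalar whose
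  valuation is its weight.

  Take these generators of $LD$ as the rows of a matrix. By the Smith normal
  form, $[\fO^n:LD]=q^t$, where $t$ is the least valuation of an $n\times n$
  minor. Such a minor is the product of the scalars of the chosen rows and the
  determinant of the corresponding integer vectors. That determinant is zero
  unless the rows form a basis. For a basis, Lemma~\ref{lem:det} shows that it
  is $\pm1$ if the sign is $-$, and a power of $2$ up to sign otherwise. In both
  cases it is a unit of $\fO$. Hence $t=\tau^\pm_\Gamma(\alpha,k)$.

  Finally, since $\det D\neq0$,
  \[
    q^t=[\fO^n:\fO^nD]\,[\fO^nD:LD]=q^{\card\alpha}\,[\fO^n:L]
    =q^{\card\alpha+nk}/\card{xM_k}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of
  Theorem~\ref{thm:uniformity}\ref{part:minus}--\ref{part:plus} and
  Theorem~\ref{thm:formula}]
  The set of bases depends only on $\Gamma$ and the sign, and the weight of each
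  basis is a linear form in $(\alpha,k)$. Therefore
  \begin{equation}
    \label{eq:rho_graph}
    \rho(\alpha,k)=nk+\card\alpha-\tau^\pm_\Gamma(\alpha,k)
  \end{equation}
  is a maximum of finitely many linear forms which do not depend on $\fO$. By
  Propositions~\ref{prop:criterion} and~\ref{prop:orbit}, we may take
  $W^\pm_\Gamma=W_\rho$. Inserting \eqref{eq:rho_graph} into \eqref{eq:W} gives
  the formula in Theorem~\ref{thm:formula}.
\end{proof}

\begin{rem}
  We used that $q$ is odd only to know that $2\in\fO^\times$. As noted in
  \cite[\S6.4]{cico}, the assumption cannot be dropped. For the triangle, the
  basis formed by the three edges has determinant $\pm2$. Over $\FF_2$, the
  modules $M^+(\Gamma)$ and $M^-(\Gamma)$ have the same image, whereas the two
  coefficients in Example~\ref{ex:triangle} differ at $X=2$.
\end{rem}

\section{Further consequences}
\label{s:consequences}

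In this section, we prove Corollary~\ref{cor:nonneg}, recover the known closed
formula for $W_\Eta$, and prove Theorem~\ref{thm:cograph}.

\subsection{Non-negativity}

\begin{proof}[Proof of Corollary~\ref{cor:nonneg}]
  Let $\rho$ be as in \eqref{eq:rho_graph} for the negative sign, and abbreviate
  $s=s(\alpha,k)$. By \eqref{eq:W}, the coefficient in question is
  \[
    \sum_{\alpha\in\{0,\dotsc,k\}^n}
    (X-1)^{s}\,X^{nk-\card\alpha-s}\,X^{mk-\rho(\alpha,k)}.
  \]
  We have $nk-\card\alpha=\sum_i(k-\alpha_i)\ge s$. Also $\rho(\alpha,k)\le mk$,
  since $q^{\rho(\alpha,k)}$ is the size of an $\fO_k$-module with $m$
  generators. Now expand the powers of $X=(X-1)+1$.
\end{proof}

\subsection{Hypergraphs and flags}

For $J\subset[n]$, let $N(J)$ be the number of hyperedges of $\Eta$ that meet
$J$. A \textbf{flag} is a possibly empty set $y$ of subsets of $[n]$ which is
totally ordered by inclusion. Let $\sup(y)$ be the union of its members.

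\begin{prop}[{\cite[Theorem~C]{cico}}]
  \[
    W_\Eta(X,T)=\sum_{\text{flags }y}(1-X^{-1})^{\card{\sup(y)}}
    \prod_{J\in y}\frac{X^{\card J-N(J)}T}{1-X^{\card J-N(J)}T}.
  \]
\end{prop}
\begin{proof}
  Setting $J_t=\{i:\alpha_i<t\}$ identifies the elements $(\alpha,k)$ of
  $\Lambda$ with the sequences $J_1\subset\dotsb\subset J_k$ of subsets of
  $[n]$. We have $nk-\card\alpha=\sum_t\card{J_t}$ and
  $s(\alpha,k)=\card{\bigcup_tJ_t}$, and \eqref{eq:rho_hyp} reads
  $\rho(\alpha,k)=\sum_tN(J_t)$. Group the terms of \eqref{eq:W} according to
  the flag $\{J_1,\dotsc,J_k\}$ and sum the geometric series.
\end{proof}

\subsection{Cographs}

We attach to a cograph $\Gamma$ with vertex set $V$ a hypergraph $\Eta$ on $V$
with $\card V-1$ hyperedges. Up to empty hyperedges, it is the one from
\cite[\S7]{cico}. A single vertex gets no hyperedges. Suppose that $\Gamma_i$
has vertex set $V_i$ and hypergraph $\Eta_i$ for $i=1,2$.
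\begin{itemize}
\item The disjoint union of $\Gamma_1$ and $\Gamma_2$ gets the hyperedges of
  $\Eta_1$, those of $\Eta_2$, and $\varnothing$.
\item The join $\Gamma_1\vee\Gamma_2$ gets the hyperedges $I\cup V_2$ for
  $I\in\Eta_1$, $I\cup V_1$ for $I\in\Eta_2$, and $V$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
  Let $x\in\fO^V$ have non-zero coordinates. For $k\ge0$ and $I\subset V$, put
  \[
    Q_\Gamma(k)=\fO_k^V/\langle x_vb_w-x_wb_v:v,w\text{ adjacent}\rangle,
    \qquad
    \mu_k(I)=\min\bigl(\{k\}\cup\{\nu(x_v):v\in I\}\bigr).
  \]
  We claim that
  \begin{equation}
    \label{eq:claim}
    \log_q\card{Q_\Gamma(k)}=k+\sum_{I\in\Eta}\mu_k(I).
  \end{equation}
  As $\Eta$ has $\card V-1$ hyperedges, \eqref{eq:claim} and \eqref{eq:rho_hyp}
  show that every vector in $\fO_k^V$ has orbits of the same size under
  $M^-(\Gamma)_k$ and $M(\Eta)_k$. The theorem then follows from \eqref{eq:W}.

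  We prove \eqref{eq:claim} by induction on $\card V$. It is clear for one
  vertex. For a disjoint union, it follows from
  $Q_\Gamma(k)=Q_{\Gamma_1}(k)\oplus Q_{\Gamma_2}(k)$ and
  $\mu_k(\varnothing)=k$.

  Let $\Gamma=\Gamma_1\vee\Gamma_2$ and choose $u\in V$ with $\nu(x_u)$ minimal.
  By symmetry, we may assume that $u\in V_1$. Put $k_i=\mu_k(V_i)$. The rule
  $b_v\mapsto x_v/x_u$ defines a homomorphism $Q_\Gamma(k)\to\fO_k$ which sends
  $b_u$ to $1$. Hence $b_u$ generates a submodule of size $q^k$ in
  $Q_\Gamma(k)$, and likewise one of size $q^{k_2}$ in $Q_{\Gamma_1}(k_2)$.

  Now set $b_u=0$. For $v\in V_2$, the relation of the edge $\{u,v\}$ becomes
  $x_ub_v=0$. It implies that $x_wb_v=0$ for all $w\in V$. The relations of the
  edges inside $V_2$ are therefore redundant, and the relation of an edge
  $\{v,w\}$ with $v\in V_2$ and $w\in V_1\setminus\{u\}$ reduces to $x_vb_w=0$.
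  Thus
  \[
    Q_\Gamma(k)/\langle b_u\rangle\;\cong\;
    \fO_{k_1}^{V_2}\oplus Q_{\Gamma_1}(k_2)/\langle b_u\rangle.
  \]
  By induction,
  \[
    \log_q\card{Q_\Gamma(k)}
    =k+\card{V_2}\,k_1+\sum_{I\in\Eta_1}\mu_{k_2}(I).
  \]
  Here $\mu_{k_2}(I)=\mu_k(I\cup V_2)$. The other $\card{V_2}$ hyperedges of
  $\Eta$ all contain $u$, so $\mu_k$ takes the value $k_1$ on each of them. This
  proves \eqref{eq:claim}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB03}
P.~Belkale and P.~Brosnan,
\textit{Matroids, motives, and a conjecture of Kontsevich},
Duke Math.\ J.\ \textbf{116} (2003), 147--188.

\bibitem{ask}
T.~Rossmann,
\textit{The average size of the kernel of a matrix and orbits of linear groups},
Proc.\ Lond.\ Math.\ Soc.\ (3) \textbf{117} (2018), 574--616.

\bibitem{csp}
T.~Rossmann,
\textit{Enumerating conjugacy classes of graphical groups over finite fields},
Bull.\ Lond.\ Math.\ Soc.\ \textbf{54} (2022), 1923--1943. arXiv:2107.05564.

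\bibitem{cico}
T.~Rossmann and C.~Voll,
\textit{Groups, graphs, and hypergraphs: average sizes of kernels of generic
matrices with support constraints},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{294} (2024), no.~1465. arXiv:1908.09589.

\bibitem{joins}
T.~Rossmann and C.~Voll,
\textit{Ask zeta functions of joins of graphs},
preprint (2025). arXiv:2505.10263.

\bibitem{Sch86}
A.~Schrijver,
\textit{Theory of linear and integer programming},
Wiley, Chichester, 1986.

\bibitem{Sta12}
R.~P.~Stanley,
\textit{Enumerative combinatorics, Volume~1},
second edition, Cambridge University Press, Cambridge, 2012.

\bibitem{Zas82}
T.~Zaslavsky,
\textit{Signed graphs},
Discrete Appl.\ Math.\ \textbf{4} (1982), 47--74.

\bibitem{Zas89}
T.~Zaslavsky,
\textit{Biased graphs. I. Bias, balance, and gains},
J.\ Combin.\ Theory Ser.\ B \textbf{47} (1989), 32--52.

\end{thebibliography}

\end{document}
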